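# Bounded density, uniqueness and blow-up for the Darcy MHD limit of Born–Infeld electromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan constructed global dissipative solutions of the Darcy MHD system, proved that they are unique when a classical solution exists, and asked whether they are unique in general. For $C^{2,\alpha}$ data, we show that a dissipative solution with bounded density is automatically smooth and unique. We obtain global smooth solutions for all data in an explicit $L^\infty$ ball around any constant state. Finally, we construct smooth data for which the density blows up in finite time and the set of dissipative solutions becomes infinite-dimensional immediately afterwards.

## 1. Introduction

For a density $h>0$ and vector fields $B,D,P$ on $\mathbb T^3$, write
$$w=(\tau,b,d,v)=\frac{(1,B,D,P)}{h},\qquad u=(\tau,b),\qquad a(u)=\tau^2I+b\otimes b .$$
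Duan [6] derived from Brenier's augmented Born–Infeld equations [2] the *Darcy MHD system*
$$
\begin{gathered}
\partial_th+\operatorname{div}(hv)=0,\qquad \partial_tB+\operatorname{curl}(B\times v+d)=0,\qquad \operatorname{div}B=0,\\
hd=\operatorname{curl}b,\qquad hv=\operatorname{div}(h\,a(u)).
\end{gathered}\tag{1}
$$
Its energy is $E=\frac12\int h|u|^2$. Let $\mathcal A_T$ be the set of dissipative solutions on $[0,T]$ with given initial data. The definition is recalled in Section 2.

### Previous results

The main theorem of [6] states that $\mathcal A_T$ is nonempty, convex and compact for finite-energy data, and that it is a singleton if (1) has a solution with $(h,B,D,P)\in C^1$ (Theorem 4.4 and Proposition 4.3 there). This hypothesis involves second derivatives of $h$ and $B$. No existence theorem for classical solutions is proved in [6], and uniqueness in general is raised as a question in its Section 4.3.

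To my knowledge these are still the best results for (1). For recent existence and selection results in a related abstract framework, see [7].

We will see that planar solutions of (1) are graphs moving by Donaldson's flow of surfaces [5]. For a special Lagrangian-type case of that flow, Song and Weinkove [14] proved continuation under a curvature bound and a perturbative convergence theorem, and Lee [10] proved a stability theorem. Those results do not cover (1).

### New results

Fix $\alpha\in(0,1)$. Call the data *regular* if $(h_0,B_0)\in C^{2,\alpha}$, $h_0>0$ and $\operatorname{div}B_0=0$.

**Theorem 1 (bounded density suffices).** *For regular data there are $T_*\in(0,\infty]$ and a classical solution on $[0,T_*)$, smooth for $t>0$, with the following properties.*

*(a) Every dissipative solution coincides with it for $t<T_*$. If $T_*<\infty$, then $\limsup_{t\uparrow T_*}\|h(t)\|_\infty=\infty$.*

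*(b) If some element of $\mathcal A_T$ has $h\in L^\infty((0,T)\times\mathbb T^3)$, then $T<T_*$ and $\mathcal A_T$ is a singleton. Moreover*
$$\|\nabla^ju(t)\|_\infty\le C_j\,t^{-j/2}\qquad(j\ge1),\tag{2}$$
*where $C_j$ depends only on $j$, $\|h\|_\infty$ and $\|u_0\|_\infty$.*

*(c) If $h$ is bounded on $[0,\infty)\times\mathbb T^3$, then $(h,B)$ converges exponentially to its spatial mean in every $C^j$.*

Thus the $C^1$ hypothesis on $(h,B,D,P)$ in [6] is replaced by an upper bound on $h$ alone, with no smallness.

**Theorem 2 (global smooth solutions).** *Suppose $\operatorname{div}B_0=0$ and, for some constant state $\bar u=(\bar\tau,\bar b)$,*
$$\|u_0-\bar u\|_{L^\infty}<\bar\tau/2 .\tag{3}$$
*If the data are regular, then $T_*=\infty$, the density is bounded, and $\mathcal A_T$ is a singleton for every $T$. If the data are merely measurable, there is a global dissipative solution that is smooth for $t>0$, solves (1), satisfies (2), and attains its data in $L^2$.*

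Condition (3) restricts neither the derivatives of the data nor the size of $\bar b$. We do not claim uniqueness for merely measurable data.

**Theorem 3 (blow-up and non-uniqueness).** *There are $C^\infty$ regular data with $T_*<\infty$ such that $\mathcal A_T$ is infinite-dimensional for every $T>T_*$.*

This answers Duan's question negatively and shows that the uniqueness interval in Theorem 1(a) is optimal. It also shows that $\bar\tau/2$ cannot be replaced by $\bar\tau$ in (3), since all regular data satisfy that weaker condition when $\bar\tau$ is large.

## 2. Dissipative solutions

We restate [6, Definition 3.2]. A *test field* is $w^*=(\tau^*,b^*,d^*,v^*)\in C^1([0,T]\times\mathbb T^3)$ with $\tau^*>0$. It determines the quadratic form
$$q(w)=|d|^2+|v|^2-a(u):\nabla v^*+\tau b\cdot\operatorname{curl}d^*-(\tau d+b\times v)\cdot\operatorname{curl}b^*$$
and the residual
$$
L^*=\begin{pmatrix}
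\partial_t\tau^*+v^*\cdot\nabla\tau^*-\tau^*\operatorname{div}v^*\\
\partial_tb^*+(v^*\cdot\nabla)b^*-(b^*\cdot\nabla)v^*+\tau^*\operatorname{curl}d^*\\
d^*-\tau^*\operatorname{curl}b^*\\
v^*-(b^*\cdot\nabla)b^*-\tau^*\nabla\tau^*
\end{pmatrix}.
$$
When $\operatorname{div}(b^*/\tau^*)=0$, the equation $L^*=0$ is (1) in non-conservative form. A number $r$ is *admissible* if
$$q_r(w):=q(w)+\tfrac r2|u|^2\ge\tfrac12|w|^2\qquad\text{for all }t,x,w.$$

A *dissipative solution* consists of weak-$*$ continuous measures $h(t)\ge0$ and $B(t)$ with the given initial values, and of space-time measures $D,P$, subject to the following conditions.

- One has $(dx,B(t))=u(t)h(t)$ and $(dx\,dt,B\,dt,D,P)=w\,h\,dt$, with square-integrable densities $u(t)$ and $w$.
- The equations $\partial_th+\operatorname{div}P=0$ and $\operatorname{div}B=0$ hold weakly.
- The pair $(h,B)$ is weakly $\frac12$-Hölder in time, with a bound depending only on $T$ and the data.
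- For all test fields, admissible $r$ and $t\le T$, the quantity $\mathcal R(t)=\frac12\int|u-u^*|^2dh(t)$ satisfies
$$e^{-rt}\mathcal R(t)+\int_0^te^{-rt'}\!\int\big[q_r(w-w^*)+(w-w^*)\cdot L^*\big]\,dh(t')\,dt'\le\mathcal R(0).\tag{4}$$

We will use a sufficient condition. Let $\nu_t$ be a measurable family of finite positive measures on $\mathbb T^3\times\mathbb R^{10}$. Write $\langle f\rangle=\int f(x,w)\,d\nu_t$, and assume $\langle|w|^2\rangle\in L^1(0,T)$. Call $\nu$ a *measure-valued solution* if, for all $C^1$ functions $\phi(t,x)$ and vector fields $\beta(t,x)$,
$$\langle\tau\phi\rangle=\int\phi\,dx,\qquad\langle b\cdot\nabla\phi\rangle=0,\tag{V1}$$
$$\langle d\cdot\beta\rangle=\langle\tau b\cdot\operatorname{curl}\beta\rangle,\qquad\langle v\cdot\beta\rangle=-\langle a(u):\nabla\beta\rangle,\tag{V2}$$
$$\tfrac d{dt}\langle\phi\rangle=\langle\partial_t\phi+v\cdot\nabla\phi\rangle,\qquad
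\tfrac d{dt}\langle b\cdot\beta\rangle=\langle b\cdot\partial_t\beta-(\tau d+b\times v)\cdot\operatorname{curl}\beta\rangle,\tag{V3}$$
$$\tfrac d{dt}\langle\tfrac12|u|^2\rangle=-\langle|d|^2+|v|^2\rangle.\tag{V4}$$
Here (V1) holds for all $t$, the other identities hold for almost every $t$, and the differentiated quantities are absolutely continuous on $[0,T]$. The $(x,u)$-marginal of $\nu_0$ must be $h_0(x)\,dx\,\delta_{u_0(x)}$. We allow $\nu_t$ to charge $\{\tau\le0\}$.

**Lemma 4.** *If $\nu$ is a measure-valued solution, the $x$-marginals $(h,B,D,P)$ of $(1,b,d,v)\nu_t$ form a dissipative solution. In particular, classical solutions are dissipative.*

*Proof.* Direct computation, as in the appendix of [6], gives $w^*\cdot L^*=q(w^*)+\frac12\partial_t|u^*|^2$ and
$$L^*-\nabla_wq(w^*)=\Big(\partial_t\tau^*-\operatorname{div}(d^*\times b^*-\tau^*v^*),\ \partial_tb^*+\nabla(b^*\cdot v^*),\ -d^*,\ -v^*-\tfrac12\nabla|u^*|^2\Big).$$
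Therefore
$$q(w-w^*)+(w-w^*)\cdot L^*=q(w)+w\cdot\big(L^*-\nabla_wq(w^*)\big)-\tfrac12\partial_t|u^*|^2 .$$
By (V1) and (V2), the $\nu_t$-integral of the right side is
$$\Big\langle|d|^2+|v|^2+u\cdot\partial_tu^*-(\tau d+b\times v)\cdot\operatorname{curl}b^*-\tfrac12(\partial_t+v\cdot\nabla)|u^*|^2\Big\rangle .$$
By (V1), (V3) and (V4), this equals $-\frac d{dt}\langle\frac12|u-u^*|^2\rangle$. So (4) holds with equality when all integrals are taken against $\nu_t$. Since $q_r$ is convex, Jensen's inequality conditionally on $x$ gives (4) for the marginals.

The two linear equations are contained in (V1) and (V3). Finally, (V3), (V4) and Cauchy–Schwarz give, for time-independent $\phi,\beta$,
$$
\begin{aligned}
\Big|\int\phi\,d(h(t)-h(t'))\Big|&\le\|\nabla\phi\|_\infty\big(E_0\|h_0\|_{1}|t-t'|\big)^{1/2},\\
\Big|\int\beta\cdot d(B(t)-B(t'))\Big|&\le2\|\operatorname{curl}\beta\|_\infty E_0|t-t'|^{1/2}.
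\end{aligned}\tag{5}
$$
These are the Hölder bounds used in [6, Lemma 7.3]. ∎

## 3. A hidden diagonal parabolic structure

System (1) is treated in [6] as degenerate parabolic. In fact the constraint $\operatorname{div}B=0$ makes it strictly parabolic, with a scalar principal part. All our arguments about classical solutions are valid on any flat three-torus.

Put $p=\nabla\tau$, $A_{ij}=\partial_jb_i$, $s=\operatorname{tr}A$, and
$$N=(N_0,N')=\big(\operatorname{tr}A^2-s^2,\ 2(sp-A^Tp)\big),\qquad\mathcal H=\partial_t-a(u):\nabla^2 .$$

**Lemma 5.** *For fields with $\tau>0$ and $\operatorname{div}B=0$, system (1) is equivalent to*
$$\mathcal Hu=\tau N,\tag{6}$$
*with $v=Ab+\tau p$ and $d=\tau\operatorname{curl}b$. Moreover, (6) preserves the constraint $\operatorname{div}B=0$.*

*Proof.* For an arbitrary $u$ with $\tau>0$, put $g=\operatorname{div}B$ and $\kappa=\tau^2g=\tau s-b\cdot p$. Using $\operatorname{curl}d=A^Tp-Ap+\tau(\nabla s-\Delta b)$, we expand
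$$
\begin{aligned}
\tau\operatorname{div}v-v\cdot p&=\tau^2\Delta\tau+\tau\operatorname{tr}A^2+\tau b\cdot\nabla s-p\cdot Ab,\\
\operatorname{div}(\kappa b)&=\tau b\cdot\nabla s-p\cdot Ab-b\otimes b:\nabla^2\tau+\tau s^2,\\
(b\cdot\nabla)v-Av-\tau\operatorname{curl}d&=a:\nabla^2b+(b\cdot p)p+\tau(b\cdot\nabla)p-\tau A^Tp-\tau^2\nabla s,\\
\nabla(\tau\kappa)&=\kappa p+\tau sp+\tau^2\nabla s-\tau A^Tp-\tau(b\cdot\nabla)p .
\end{aligned}
$$
Hence
$$
\begin{aligned}
\tau\operatorname{div}v-v\cdot p&=a:\nabla^2\tau+\tau N_0+\operatorname{div}(\kappa b),\\
(b\cdot\nabla)v-Av-\tau\operatorname{curl}d&=a:\nabla^2b+\tau N'-\nabla(\tau\kappa).
\end{aligned}
$$
For $\kappa=0$, this proves the equivalence.

If $u$ solves (6), the same identities give
$$\partial_tB+\operatorname{curl}(B\times v+d)=-gv+h\nabla(\tau^3g)+h^2b\operatorname{div}(\tau^2gb)=a\nabla g+gY,$$
where $Y$ is a smooth function of $(u,\nabla u)$. Thus $\partial_tg=\operatorname{div}(a\nabla g+gY)$. The $L^2$ energy estimate shows that $g(0)=0$ implies $g\equiv0$. ∎

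For $\tau=0$, equation (6) formally reduces to the degenerate equation $\partial_tb=b\otimes b:\nabla^2b$ of [3].

We use the standard Schauder theory of quasilinear parabolic equations (see [12, Chapter 8]). It applies componentwise, because the principal part is scalar. For $u_0\in C^{2,\alpha}$ with $\tau_0>0$, it gives a unique maximal solution of (6) with $\tau>0$ on an interval $[0,T_*)$, with the following properties.

- The solution is $C^{1+\alpha/2,2+\alpha}$ on compact time intervals and smooth for $t>0$. It is smooth up to $t=0$ if the data are smooth.
- Its existence time is bounded below in terms of $\|u_0\|_{C^{2,\alpha}}$ and $\min\tau_0$.
- On compact time intervals, it depends continuously on the data in these and higher Hölder norms.

For regular data this solution solves (1), by Lemma 5.

**Lemma 6.** *Smooth solutions of (1) satisfy*
$$\mathcal H\big(\tfrac12|u|^2\big)=-|v|^2-|d|^2,\qquad\mathcal H(\log h)=-|\nabla u|^2+h^2|d|^2.\tag{7}$$
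*In particular, $\|u(t)\|_\infty\le\|u_0\|_\infty$ for periodic solutions.*

*Proof.* We use $b\cdot p=\tau s$ and $|A|^2-\operatorname{tr}A^2=|\operatorname{curl}b|^2$. By (6),
$$
\begin{aligned}
\mathcal H(\tfrac12|u|^2)&=\tau^2(\operatorname{tr}A^2-s^2)+2\tau^2s^2-2\tau p\cdot Ab-\tau^2(|A|^2+|p|^2)-|Ab|^2-\tau^2s^2\\
&=-\tau^2|\operatorname{curl}b|^2-|Ab+\tau p|^2,\\
\mathcal H(-\log\tau)&=-N_0-|p|^2-s^2=-|\nabla u|^2+|\operatorname{curl}b|^2 .
\end{aligned}
$$
The last assertion follows from the maximum principle. ∎

## 4. Estimates under a density bound

Fix $0<\mu<K$ and consider the compact convex set $\mathcal K=\{\tau\ge\mu,\ |u|\le K\}$. In this section a *solution* is a smooth $\mathcal K$-valued solution of (1), and constants depend only on $\mu,K$ unless stated otherwise. We have $\mu^2I\le a\le K^2I$. The class of solutions is invariant under translations and under $u\mapsto u(R^2t,Rx)$.

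Write $Q_R=(-R^2,0]\times\{|x|<R\}$. Let $(u)_R$ be the mean of $u$ over $Q_R$, and put
$$\Phi(R)=|Q_R|^{-1}\int_{Q_R}|u-(u)_R|^2 .$$

The key consequence of (7) is that the uniformly convex function $F(u)=-\log\tau+|u|^2/(2\mu^2)$ satisfies
$$\mathcal HF(u)\le-|\nabla u|^2.\tag{8}$$
We combine (8) with two classical devices: excess decay by compactness [8], and the weak Harnack inequality applied to scalar functions of the solution, as in [4].

**Lemma 7.** *For $k\in\mathcal K$, let $G=F(u)-F(k)-F'(k)\cdot(u-k)$. Then $C^{-1}|u-k|^2\le G\le C|u-k|^2$, and there is a vector field $J$ such that*
$$\partial_t(hG)+\operatorname{div}J+h|\nabla u|^2\le0,\qquad|J|\le C|u-k||\nabla u| .\tag{9}$$
*Consequently $\int_{Q_{1/2}}|\nabla u|^2\le C\int_{Q_1}|u-k|^2$.*

*Proof.* The bounds on $G$ follow from Taylor's formula. Since $\operatorname{div}(ha)=hv$ and $\partial_th=-\operatorname{div}(hv)$, equations (6) and (8) give
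$$\partial_t(hG)+\operatorname{div}(hGv-ha\nabla G)=h\mathcal HG\le-h|\nabla u|^2-F'(k)\cdot N .$$
Each component of $N$ is a divergence. With $k=(k_0,\dots,k_3)$,
$$N_0=\partial_i\big[(b_j-k_j)\partial_jb_i-(b_i-k_i)s\big],\qquad
N'_l=2\partial_l\big[(\tau-k_0)s\big]-2\partial_j\big[(\tau-k_0)\partial_lb_j\big].$$
As $|v|\le C|\nabla u|$, all the fluxes are bounded by $C|u-k||\nabla u|$. This proves (9). For the last assertion, multiply (9) by the square of a parabolic cutoff function, integrate, and use Young's inequality. ∎

**Lemma 8.** *There are $\theta\in(0,\frac14)$ and $\varepsilon_0>0$ such that every solution in $Q_R$ with $\Phi(R)\le\varepsilon_0$ satisfies $\Phi(\theta R)\le\frac12\Phi(R)$.*

*Proof.* By scaling, take $R=1$. Consider solutions of $\partial_tz=a(k):\nabla^2z$ in $Q_{1/2}$, with $k\in\mathcal K$ constant and $\int_{Q_{1/2}}|z|^2\le|Q_1|$. By interior estimates, we can fix $\theta$ so that all of them have mean square oscillation at most $\frac14$ on $Q_\theta$.

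If the lemma fails, there are solutions $u_n$ with $\varepsilon_n^2=\Phi_n(1)\to0$ and $\Phi_n(\theta)>\varepsilon_n^2/2$. We may assume $(u_n)_1\to k\in\mathcal K$. By Lemma 7, the functions $z_n=(u_n-(u_n)_1)/\varepsilon_n$ are bounded in $L^2_tH^1_x(Q_{1/2})$. By (6),
$$\big|\partial_tz_n-\operatorname{div}(a(u_n)\nabla z_n)\big|\le C\varepsilon_n|\nabla z_n|^2,$$
and the right side tends to zero in $L^1(Q_{1/2})$.

Thus $\partial_tz_n$ is bounded in $L^1_tH^{-2}_x$. By the Aubin–Lions–Simon lemma [13, Corollary 4], a subsequence of $z_n$ converges in $L^2(Q_{1/2})$. Since $a(u_n)\to a(k)$ in $L^2$, the limit solves $\partial_tz=a(k):\nabla^2z$. Its mean square oscillation on $Q_\theta$ is at least $\frac12$, a contradiction. ∎

**Lemma 9 (Liouville theorem).** *Every solution on $(-\infty,0]\times\mathbb R^3$ is constant.*

*Proof.* We use the Krylov–Safonov weak Harnack inequality ([9], [11, Chapter VII]). For each $\delta\in(0,1)$ there are $p_0,C_\delta>0$ such that, if $g\ge0$ and $\mathcal Hg\ge0$ in $Q_{2R}$, then
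$$\Big(R^{-5}\int_{Q_R\cap\{t<-\delta R^2\}}g^{p_0}\Big)^{1/p_0}\le C_\delta\inf_{Q_{\delta R/2}}g .$$

Let $f$ be bounded on $(-\infty,0]\times\mathbb R^3$ with $\mathcal Hf\le0$, and take $g=\sup f-f$. The right side tends to zero as $R\to\infty$. Since $g$ is bounded and $\delta$ is arbitrary,
$$|Q_R|^{-1}\int_{Q_R}|f-\sup f|^2\to0\qquad(R\to\infty).$$

By (6) and (8), this applies to $f=F(u)$. It also applies to $f=F(u)+\varepsilon u_i$ for each component $u_i$, with a fixed small $\varepsilon>0$. Subtracting the two conclusions gives $\Phi(R)\to0$ as $R\to\infty$.

For fixed $R$ and all large $n$, iterating Lemma 8 now gives $\Phi(R)\le2^{-n}\Phi(\theta^{-n}R)$. Hence $\Phi(R)=0$. ∎

**Proposition 10.** *Every spatially periodic solution on $(0,T)$ satisfies (2), with $C_j=C_j(\mu,K)$.*

*Proof.* First, a bound for $|\nabla u|$ on $Q_1$ bounds all derivatives of $u$ on $Q_{1/2}$. Indeed, each component of $u$ then solves a scalar uniformly parabolic equation with bounded right side. The Krylov–Safonov estimate makes $u$, and hence $a(u)$, Hölder continuous. The interior $L^q$ estimates make $\nabla u$ Hölder continuous, and Schauder estimates give the higher derivatives [11]. By scaling, it therefore suffices to prove (2) for $j=1$.

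Shifting time slightly, we may assume that the solutions are smooth on closed intervals. If the bound fails, there are solutions $u_n$ on $[0,T_n]$ for which $\sqrt t\,|\nabla u_n|$ attains its maximum $\Lambda_n\to\infty$ at a point $(t_n,x_n)$. Put $\ell_n=|\nabla u_n(t_n,x_n)|^{-1}$.

The rescaled solutions $u_n(t_n+\ell_n^2t,\,x_n+\ell_nx)$ have gradient at most $\sqrt2$ for $-\Lambda_n^2/2\le t\le0$, and their gradient has norm $1$ at the origin. A subsequence converges locally smoothly to a nonconstant solution on $(-\infty,0]\times\mathbb R^3$. This contradicts Lemma 9. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $w^{\rm cl}$ be the maximal classical solution from Section 3.

**(a)** Suppose $T_*<\infty$ and the density stays bounded. By Lemma 6, the solution takes values in some $\mathcal K$. By Proposition 10, its $C^3$ norm stays bounded as $t\uparrow T_*$. It can then be continued past $T_*$, a contradiction.

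Now take an element of $\mathcal A_T$ and a time $T'\le T$ with $T'<T_*$. Choose a smooth $\eta:[0,T]\to[0,T_*)$ with $\eta(t)=t$ on $[0,T']$. For small $\varepsilon>0$, use the test field
$$w^*(t)=w^{\rm cl}(\eta(t)+\varepsilon).$$
Its spatial gradient is bounded uniformly in $\varepsilon$, so a single $r$ is admissible for all small $\varepsilon$. Also $L^*=0$ on $[0,T']$, and $\mathcal R(0)\to0$ as $\varepsilon\to0$.

Passing to the limit in (4) on $[0,T']$ gives $u(t)=u^{\rm cl}(t)$ almost everywhere for $h(t)$, and $w=w^{\rm cl}$ almost everywhere for $h\,dt$. Since $\tau h(t)=dx$, we get $h=h^{\rm cl}$. It follows that $B,D,P$ agree as well.

**(b)** If $T_*\le T$, part (a) forces the density of every element of $\mathcal A_T$ to be unbounded. So $T<T_*$, and the claim follows from (a) and Proposition 10.

**(c)** The vector $k=\int hu\big/\int h$ lies in $\mathcal K$. It is independent of time, because $hu=(1,B)$. It minimizes $\int h|u-k|^2$, so Poincaré's inequality gives $\int hG\le C\int h|\nabla u|^2$. Integrating (9) over the torus shows that $\int hG$ decays exponentially. Interpolation with (2) gives exponential decay in every $C^j$. ∎

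### An invariant region

**Lemma 11.** *If regular data satisfy (3), then $\|u(t)-\bar u\|_\infty\le\|u_0-\bar u\|_\infty$ for all $t<T_*$.*

*Proof.* Consider a spatial maximum point of $|u-\bar u|$ at a time $t>0$, with maximum value $\varrho\in(0,\bar\tau/2]$. We show that $\partial_t|u-\bar u|^2\le0$ there.

After rotating coordinates, $u-\bar u=\varrho\,\omega$ with $\omega=(\gamma,\sigma e_1)$ and $\gamma^2+\sigma^2=1$. At the maximum point $\gamma p+\sigma\nabla b_1=0$. Thus $p=-\sigma z$ and $\nabla b_1=\gamma z$ for some $z\in\mathbb R^3$.

Let $Z$ be the matrix with rows $z,\nabla b_2,\nabla b_3$, and put $M_{ij}=Z_{ii}Z_{jj}-Z_{ij}Z_{ji}$. Then $|Z|=|\nabla u|$ and
$$N_0=-2\gamma(M_{12}+M_{13})-2M_{23},\qquad N_1'=-2\sigma(M_{12}+M_{13}).$$
Consequently
$$\omega\cdot N+N_0=(1+\gamma)\big(\operatorname{tr}Z^2-(\operatorname{tr}Z)^2\big)\le(1+\gamma)|\nabla u|^2 .$$
Since $-N_0\le|\nabla u|^2+s^2$, we obtain $\omega\cdot N\le(2+\gamma)(|\nabla u|^2+s^2)$.

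We also have $\tau=\bar\tau+\gamma\varrho\ge(2+\gamma)\varrho$ and $|(b\cdot\nabla)u|^2\ge(b\cdot p)^2=\tau^2s^2$. Hence
$$\mathcal H\big(\tfrac12|u-\bar u|^2\big)=\tau\varrho\,\omega\cdot N-\tau^2|\nabla u|^2-|(b\cdot\nabla)u|^2\le0 .$$
At a spatial maximum this gives $\partial_t|u-\bar u|^2\le0$.

Fix a compact time interval and a small $\varepsilon>0$. By what we have shown, there is no first time at which $\|u(t)-\bar u\|_\infty$ reaches $\|u_0-\bar u\|_\infty+\varepsilon(1+t)$. Let $\varepsilon\to0$. ∎

### Proof of Theorem 2

For regular data, Lemma 11 gives $h\le2/\bar\tau$, and Theorem 1 applies.

For measurable data, mollify $(h_0,B_0)$ with nonnegative kernels $\eta_\varepsilon$. This preserves the divergence constraint. The new datum
$$u_0^\varepsilon=\frac{\eta_\varepsilon*(h_0u_0)}{\eta_\varepsilon*h_0}$$
is a weighted average of $u_0$, so it takes values in the same closed ball around $\bar u$.

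By (2) and (6), a subsequence of the corresponding solutions converges locally smoothly for $t>0$ to a solution of (1) that satisfies (2). The limit has $E(t)\le E_0$. By (5), $(h,B)(t)$ converges weak-$*$ in $L^\infty$ to $(h_0,B_0)$ as $t\downarrow0$. Therefore
$$\tfrac12\int h|u-u_0|^2=E(t)-\int(1,B)\cdot u_0+\tfrac12\int h|u_0|^2$$
has upper limit at most $E_0-2E_0+E_0=0$.

So the data are attained in $L^2$, and $E(t)\to E_0$. The energy identity then holds from $t=0$, and Lemma 4 applies to $\nu_t=h\,dx\,\delta_{w(t,x)}$. ∎

We also obtain open sets of global solutions with arbitrarily large oscillation.

**Corollary 12.** *The regular data whose solution is global with bounded density form a relatively open subset of $C^{2,\alpha}$. This set contains all regular data with $B_0=0$, and all regular data depending on one coordinate only.*

*Proof.* By Theorem 1(c), such a solution satisfies (3) at some later time. Openness follows from continuous dependence and Theorem 2. The two special classes of data are preserved by (6), and $N_0=0$ for both. Thus $\mathcal H\tau=0$ and $\tau\ge\min\tau_0$. ∎

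## 6. Blow-up and non-uniqueness

A planar solution can be viewed as a moving graph in $\mathbb R^3$ whose law of motion is invariant under rotations. We take a global smooth solution from Theorem 2 and rotate its graph by a right angle. The density blows up when the rotated surface overturns.

Exchanging dependent and independent variables in this way is familiar from the correspondence between membranes and Chaplygin gases [1]. Projecting a Lagrangian solution to obtain a dissipative one was done for loops in [3].

### 6.1. Rotating a planar solution

Let $\Sigma=\mathbb R^2/(10\mathbb Z\times\mathbb Z)$, with coordinates $y=(y_1,y_2)$. Consider smooth data on $\Sigma\times\mathbb T$ of the form
$$\tilde h_0(y)>0,\qquad\tilde B_0=(\partial_2\psi_0,-\partial_1\psi_0,0),$$
where $\psi_0-y_1/10$ is a function on $\Sigma$. Assume (3) with $\bar u=(1,0)$.

Theorem 2 gives a global smooth solution, which we mark with tildes. By uniqueness, and by symmetry under translation and reflection in the third variable, it is independent of that variable and has $\tilde b_3=0$. Define
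$$\psi(t)=\psi_0-\int_0^t(\tilde B\times\tilde v+\tilde d)_3\,dt',\qquad \dot f=\partial_tf+\tilde v\cdot\nabla f .$$
Then $\tilde B=(\partial_2\psi,-\partial_1\psi,0)$ and $\dot\psi=-\tilde d_3=\tilde\tau\operatorname{div}(\tilde\tau\nabla\psi)$. Using $\tilde b\cdot\nabla\psi=0$, this becomes
$$\partial_t\psi=a(\tilde u):\nabla^2\psi .\tag{10}$$

Introduce the bracket $\{f,g\}=\tilde\tau(\partial_1f\,\partial_2g-\partial_2f\,\partial_1g)$. The flow of $\tilde v$ transports the area form $\tilde h\,dy$. Hence the dot is a derivation of the bracket, and
$$\frac d{dt}\int_\Sigma f\,\tilde h=\int_\Sigma\dot f\,\tilde h,\qquad\int_\Sigma\{f,g\}\,l\,\tilde h=-\int_\Sigma f\,\{l,g\}\,\tilde h .\tag{11}$$
Here $f,l$ are periodic, while $g$ need only have a periodic gradient.

We have $\{y_1,y_2\}=\tilde\tau$ and $\{f,\psi\}=\tilde b\cdot\nabla f$. The equations
$$\tilde v=\tilde\tau\nabla\tilde\tau+(\tilde b\cdot\nabla)\tilde b,\qquad\dot\psi=\tilde\tau(\partial_2\tilde b_1-\partial_1\tilde b_2)$$
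therefore say exactly that $X=(y_1,y_2,\psi)$ solves
$$\dot X^i=\sum_{j=1}^3\{\{X^i,X^j\},X^j\}.\tag{12}$$
This is Donaldson's flow [5, 14] for surfaces in $\mathbb R^3$. It is invariant under signed permutations of the components.

From now on we use the rotated solution $X=(\psi,y_2,-y_1)$ of (12). Define on $\Sigma$
$$\tau=\{X^1,X^2\},\quad b=(\{X^1,X^3\},\{X^2,X^3\},0),\quad d=(0,0,-\dot X^3),\quad v=(\dot X^1,\dot X^2,0).$$
Explicitly,
$$\tilde h\,u=(\partial_1\psi,\partial_2\psi,1,0).\tag{13}$$
The map $\Pi_t=(X^1,X^2):\Sigma\to\mathbb T^2$ has degree one and Jacobian $m:=\partial_1\psi$. Define $\nu_t$ by
$$\langle f\rangle=\int_0^1\!\int_\Sigma f\big(\Pi_t(y),x_3,w(t,y)\big)\,\tilde h\,dy\,dx_3 .$$

**Lemma 13.** *The family $\nu_t$ satisfies (V1)–(V4) at all times, whether or not $\Pi_t$ is injective.*

*Proof.* Averaging in $x_3$, we may assume that the test functions do not depend on $x_3$. It also suffices to treat time-independent ones. For $\phi$ composed with $\Pi_t$, the chain rule gives
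$$\{\phi,X^1\}=-\tau\,\partial_{x_2}\phi,\qquad\{\phi,X^2\}=\tau\,\partial_{x_1}\phi,\qquad\{\phi,X^3\}=b\cdot\nabla_x\phi .\tag{14}$$

The first identity in (V1) is the degree formula, since $\tau\tilde h=m$. The second follows from (11) and (14).

By (11) and (12),
$$\langle\dot X^i\phi\rangle=-\sum_j\big\langle\{X^i,X^j\}\{\phi,X^j\}\big\rangle .$$
By (14), the cases $i=1,2$ give the second identity in (V2), and $i=3$ gives the first. The remaining components of both identities read $0=0$.

The first identity in (V3) follows from (11). For the second, we sum over $i=1,2$ and compute
$$
\begin{aligned}
\tfrac d{dt}\langle b\cdot\beta\rangle&=\big\langle\{v_i,X^3\}\beta_i+\{d_3,X^i\}\beta_i+b_i\,v\cdot\nabla\beta_i\big\rangle\\
&=\big\langle-v_i\,b\cdot\nabla\beta_i-\tau d_3(\partial_1\beta_2-\partial_2\beta_1)+b_i\,v\cdot\nabla\beta_i\big\rangle\\
&=-\big\langle(\tau d+b\times v)\cdot\operatorname{curl}\beta\big\rangle .
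\end{aligned}
$$

Finally $|u|^2=\frac12\sum_{i,j}\{X^i,X^j\}^2$, so
$$\tfrac d{dt}\langle\tfrac12|u|^2\rangle=\sum_{i,j}\big\langle\{X^i,X^j\}\{\dot X^i,X^j\}\big\rangle=-\langle|\dot X|^2\rangle .$$
This is (V4). ∎

While $m>0$, the map $\Pi_t$ is a diffeomorphism. The marginals of $\nu_t$ are then a smooth solution of (1) on $\mathbb T^3$, with
$$h\circ\Pi_t=\tilde h/m.\tag{15}$$

### 6.2. Blow-up

For $0<\lambda\le1$, take
$$\tilde\tau_0=1+\tfrac1{10}\sin20\pi y_1,\qquad
\psi_0=\frac1{10}\Big(y_1-\frac\lambda{2\pi}\sin2\pi y_1\cos^2\pi y_2+\frac1{2\pi}\cos2\pi y_2\Big).$$
Then $|\partial_1\psi_0|\le\frac15$ and $|\partial_2\psi_0|\le\frac3{20}$, so
$$|\tilde u_0-(1,0)|^2\le\frac1{100}+\frac{121}{1600}<\frac19 .$$
Thus Section 6.1 applies. The solution $\tilde u$ is $\mathbb Z^2$-periodic, and by Lemma 11 it stays within distance $\frac13$ of $(1,0)$.

Initially
$$m=\tfrac1{10}\big(1-\lambda\cos2\pi y_1\cos^2\pi y_2\big).$$
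For $\lambda=1$, this is nonnegative and vanishes exactly on $\mathbb Z^2$. In that case, at $t=0$ and $y=0$ we have
$$\nabla\psi=0,\quad a(\tilde u)=I,\quad\partial_1[a(\tilde u)]=4\pi I,\quad\Delta\psi=-\frac\pi5,\quad\Delta m=\frac{3\pi^2}5 .$$
Differentiating (10) and using (13), we find at that point
$$\partial_tm=\frac{3\pi^2}5-\frac{4\pi^2}5<-1,\qquad\partial_1|u|^2=4\pi>0 .$$

By continuous dependence on $\lambda$, there are a small open square $V$ centred at $0$ and a time $t_0>0$ such that, for all $\lambda$ close to $1$ and $0\le t\le t_0$,
$$m>0\ \text{ outside }V+\mathbb Z^2,\qquad\partial_tm\le-1\ \text{ and }\ \partial_1|u|^2>0\ \text{ on }\overline V.\tag{16}$$
Fix such a $\lambda<1$ with $(1-\lambda)/10<t_0$.

Since $m(0,\cdot)>0$, the marginals of $\nu_0$ are smooth regular data $(h_0,B_0)$ on $\mathbb T^3$. These are the data of Theorem 3.

By (16), there is a first time $t_*\in(0,t_0)$ at which $\min m=0$. By (15), the solution is smooth on $[0,t_*)$ and $\|h(t)\|_\infty\to\infty$ as $t\uparrow t_*$. Hence $T_*=t_*<\infty$. By Lemmas 4 and 13, the marginals $(h,B,D,P)$ of $\nu$ continue it as a dissipative solution for all time.

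### 6.3. Non-uniqueness

Let $T>T_*$, and fix $t_1\in(T_*,\min(T,t_0))$. At time $t_1$ we will move mass between two sheets of the overturned surface. This will leave $h$, $B$ and the energy $\langle\frac12|u|^2\rangle$ unchanged, but will change the subsequent evolution.

**Two sheets.** By (16), $m(t_1,\cdot)$ is negative somewhere in $V$ and positive on $\partial V$. So $\psi(t_1,\cdot)$ is not monotone on some horizontal segment in $V$, and it takes a whole interval of values at least twice on that segment.

By Sard's theorem, we can choose two distinct points $y^\pm$ on the segment with the same image $x^0$ under $\Pi=\Pi_{t_1}$ and with $m(y^\pm)\ne0$. By (16), we can label them so that $|u(y^+)|>|u(y^-)|$.

The map $\Pi$ sends disjoint neighbourhoods $O^\pm$ of $y^\pm$ diffeomorphically onto a small disc $O$ around $x^0$. Let $h^\pm$ and $u^\pm$ denote the functions $\tilde h/|m|$ and $u$ on $O^\pm$, regarded as functions on $O$.

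**Moving mass.** For $\chi\in C_c^\infty(O)$, keep $\psi(t_1)$ and replace $\tilde h(t_1)$ by
$$\tilde h\mp|m|\,\chi\circ\Pi\quad\text{on }O^\pm,$$
leaving it unchanged elsewhere. If $\|\chi\|_\infty$ is small, the new planar data still satisfy (3). Section 6.1 then gives a family $\nu^\chi_t$, for $t\ge t_1$, that satisfies (V1)–(V4).

The sheet densities become $h^\pm\mp\chi$. By (13), the products $h^\pm u^\pm$ are unchanged. Hence $h(t_1)$ and $B(t_1)$ are unchanged. For any quadratic form $f(u)$, the $x$-marginal of $f(u)\nu_{t_1}$ changes by $\chi\,\Gamma_\chi[f]\,dx$, where
$$\Gamma_\chi[f]=\frac{h^+}{h^+-\chi}f(u^+)-\frac{h^-}{h^-+\chi}f(u^-).\tag{17}$$

Let $e$ be the unit vector in the direction of $b(y^+)$. By (13), it is well defined and lies in the $(x_1,x_2)$-plane. At $x^0$,
$$e\cdot a(u^+)e=|u^+|^2>|u^-|^2\ge e\cdot a(u^-)e .$$
After shrinking $O$, we therefore have, for all sufficiently small $\|\chi\|_\infty$,
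$$\Gamma_\chi[\,|u|^2\,]>0\quad\text{and}\quad\Gamma_\chi[\,e\cdot a(u)e\,]>0\qquad\text{on }O.\tag{18}$$

**Keeping the energy.** Choose pairwise disjoint open discs $O_j',O_j''\subset O$ for $j\in\mathbb N$. Choose small, nonzero, nonnegative functions $\chi_j'\in C_c^\infty(O_j')$ and $\chi_j''\in C_c^\infty(O_j'')$, and put $\chi_j=\chi_j'-\chi_j''$.

By (18), the two discs contribute with opposite signs to $\int\chi_j\Gamma_{\chi_j}[|u|^2]\,dx$. Each contribution depends continuously on the amplitude of its bump and vanishes at amplitude zero. Reducing one of the two amplitudes, we make the integral vanish.

Define $\nu^j_t=\nu_t$ for $t\le t_1$, and $\nu_t^j=\nu_t^{\chi_j}$ for $t>t_1$. The quantities $\langle\phi\rangle$, $\langle b\cdot\beta\rangle$ and $\langle|u|^2\rangle$ are continuous across $t_1$. So $\nu^j$ is a measure-valued solution with data $(h_0,B_0)$. By Lemma 4, its marginals $(h^j,B^j,D^j,P^j)$ belong to $\mathcal A_T$.

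**Linear independence.** Choose $\phi_l\in C_c^\infty(O_l')$ equal to $\frac12(e\cdot(x-x^0))^2$ near the support of $\chi_l'$. By (V2) and (V3),
$$\tfrac d{dt}\langle\phi_l\rangle=-\langle a(u):\nabla^2\phi_l\rangle .$$
The planar solutions are smooth up to $t_1$, so we may take the right derivative at $t_1$. By (17),
$$\frac{d^+}{dt}\Big|_{t_1}\int\phi_l\,d(h^j-h)=-\delta_{jl}\int\chi_j'\,\Gamma_{\chi_j}[\,e\cdot a(u)e\,]\,dx .$$
By (18), this is nonzero exactly when $j=l$. The differences $h^j-h$ are therefore linearly independent on $[0,T]$, and $\mathcal A_T$ is infinite-dimensional. This completes the proof of Theorem 3. ∎

**Remark.** Each $\nu^j$ satisfies the energy identity (V4), and the relative energy identity from the proof of Lemma 4, between any two times. So the non-uniqueness is not caused by the fact that (4) is imposed only from $t=0$.
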